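\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.75]{geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\e{\mathbf e}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\Conv{Conv}
\DeclareMathOperator\Supp{Supp}
\DeclareMathOperator\Area{Area}
\DeclareMathOperator\Arg{Arg}
\DeclareMathOperator\ord{ord}

\title{Milnor fiber boundaries and Newton diagrams\\ of non-isolated surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
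\maketitle

\begin{abstract}
We read a plumbing graph for the boundary of the Milnor fiber of any Newton nondegenerate function on a toric threefold directly from its Newton polyhedron. We then prove a converse in $\C^3$. When the boundary is a rational homology sphere, its oriented homeomorphism type determines the Newton diagram up to elementary moves, the multiplicity, and the topological type of the function. This extends a theorem of Braun and N\'emethi to non-isolated singularities.
\end{abstract}

\section{Introduction}

The Milnor fiber $F$ of a germ of function $f$ on a threefold is bounded by a closed oriented $3$-manifold $\partial F$. If the surface $V(f)$ has an isolated singularity, $\partial F$ is its link, which for a normal surface carries the same information as the minimal good resolution graph \cite{Neu}. For Newton nondegenerate germs on $\C^3$, Oka \cite{Oka87} computed a resolution graph from the Newton diagram, and N\'emethi \& Sigur\dh sson \cite{NSig} extended his algorithm to divisors in toric threefolds. Braun \& N\'emethi \cite{BN} inverted Oka's algorithm: a link which is a rational homology sphere determines the diagram up to certain moves.

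For a non-isolated singularity, $\partial F$ is still a \textbf{graph manifold}. This is due to Michel \& Pichon \cite{MP} and N\'emethi \& Szil\'ard \cite{NSz}, and in wider settings to Fern\'andez de Bobadilla \& Menegon Neto \cite{FM} and Curmi \cite{Cur2}. Michel, Pichon \& Weber described it for Hirzebruch singularities \cite{MPW1} and for suspensions \cite{MPW2}.

Our starting point is the main theorem of Curmi's article \cite{Cur}. It concerns a nondegenerate function on a toric threefold $X$ which vanishes on $\operatorname{Sing}X$ and on no toric divisor, and it states that the Newton polyhedron determines $\partial F$. The graph is obtained from an auxiliary function, a subdivision of a fan and a covering of graphs. Curmi proposes there to extend the work of Braun \& N\'emethi to this setting.

We first remove both hypotheses on the zero locus, and give the graph in closed form.

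\begin{thmA}
Let $(X,0)$ be the germ at its vertex of a normal affine toric threefold, and let $f\colon(X,0)\to(\C,0)$ be any Newton nondegenerate function whose Newton diagram $\Gamma$ is not a point. Then $\partial F$ is the oriented manifold plumbed along the graph $G(\Gamma)$ of Definition \ref{def graph}.
\end{thmA}

Roughly, $G(\Gamma)$ results from applying Oka's rules to the whole boundary of the cone with base $\Gamma$ and apex $0$, instead of to $\Gamma$ alone. The case of a point is covered by Remark \ref{rk monomial}. Our main result is the converse.

\begin{thmB}
Let $f,f'\colon(\C^3,0)\to(\C,0)$ be Newton nondegenerate germs with a critical point at the origin, isolated or not. Assume that $\partial F$ and $\partial F'$ are rational homology spheres. The following are equivalent:
\begin{enumerate}
\item $\partial F$ and $\partial F'$ are homeomorphic as oriented manifolds.
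\item The Newton diagrams of $f$ and $f'$ are equivalent in the sense of Definition \ref{def move}.
\item $f=f'\circ\phi$ for some germ of orientation-preserving homeomorphism $\phi$ of $(\C^3,0)$.
\end{enumerate}
When they hold, $f$ and $f'$ have the same multiplicity.
\end{thmB}

The implication $(1)\Rightarrow(2)$ for two isolated singularities is the theorem of \cite{BN}, which we use in the proof. Neither the orientation nor the homological hypothesis can be dropped: Example \ref{ex sharp} gives two non-isolated germs of multiplicities $4$ and $12$ with the same boundary.

The main step is to recognize, inside the abstract manifold $\partial F$, the parts that lie near the singular curves. Outside one explicit family, they are the Jaco--Shalen--Johannson (JSJ) pieces whose fibers link each other negatively. Twisting along their boundaries turns $\partial F$ into the link of an isolated singularity, obtained by adding high powers of coordinates to $f$. The idea of comparing $f$ with such a series goes back to Iomdin \cite{Iom} and Siersma \cite{Sie}, and is central in \cite{NSz}. Linking numbers of fibers are the basic invariants in Eisenbud \& Neumann \cite{EN}.

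The text is divided as follows:
\begin{itemize}
\item Sections \ref{sec graph} and \ref{sec toric} fix the topological and toric tools,
\item Section \ref{sec construction} defines $G(\Gamma)$ and proves Theorem A,
\item Section \ref{sec qhs} describes the boundaries which are rational homology spheres,
\item Section \ref{sec recover} proves Theorem B, using a lemma on linear deformations from Appendix \ref{app}.
\end{itemize}

\section{Graph manifolds}\label{sec graph}

\subsection{Plumbing}
Consider an oriented circle bundle over a connected oriented surface with nonempty boundary. We orient it by the base followed by the fiber $\varphi$. A class $s$ on a boundary torus is a \textbf{section} if $(\varphi,s)$ is a positive basis of the first homology of this torus. Given one section $s_i$ on each boundary torus, there is a unique integer $e$, the \textbf{Euler number}, such that
\begin{equation}\label{eq euler}
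e\varphi+\textstyle\sum_i s_i=0
\end{equation}
in the homology of the bundle.

A plumbed manifold is glued from such bundles, one for each vertex of a graph $G$, in such a way that the fiber of each is a section for its neighbours. The remaining tori are filled by solid tori whose meridians are sections. The vertices carry the genera and the Euler numbers. In the notation of \cite{Neu}, all our edges are positive.

If $I$ is the intersection matrix of $G$, the first Betti number of the manifold is $2\sum g_v+b_1(G)+\operatorname{corank}I$. When it vanishes, the linking numbers of the fibers are the entries of $-I^{-1}$. A diagonal entry is the linking number of two distinct fibers of one bundle. We call it the \textbf{self-linking} of that bundle.

\subsection{The JSJ decomposition}\label{subs jsj}
We use the following facts, see \cite[Chapters 1 and 2]{AFW}. An orientable Seifert manifold with boundary is irreducible, and its boundary is incompressible unless it is a solid torus. Its fibration is unique up to isotopy, except for the solid torus, the thickened torus, and the twisted interval bundle over the Klein bottle. The last one has two fibrations, over a disc and over a M\"obius band, and the fiber of the second is torsion in homology.

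Suppose that a closed manifold is cut along tori into Seifert pieces, none of them a solid or thickened torus, and that no fibrations of adjacent pieces match. Then the manifold is irreducible and not Seifert, and this is its JSJ decomposition, which is unique up to isotopy.

\section{Toric preliminaries}\label{sec toric}

\subsection{Newton polyhedra and Milnor fibers}
Let $N$ and $M$ be dual lattices of rank $3$, and let $\sigma\subset N_\R$ be a strongly convex rational cone of dimension $3$. Put $X=\operatorname{Spec}\C[\sigma^\vee\cap M]$, with torus $T=N\otimes\C^*$. Let $f=\sum a_p\chi^p$ be a nonzero germ with $f(0)=0$.

The \textbf{Newton polyhedron} of $f$ is $\Gamma_+=\Conv(\Supp f)+\sigma^\vee$, and the \textbf{diagram} $\Gamma$ is the union of its compact faces. For $v\in\sigma$, let $h(v)$ be the minimum of $v$ on $\Gamma_+$, and $\Delta_v$ the face where it is attained. Each facet has a primitive normal in $\sigma$, which is interior to $\sigma$ exactly when the facet is compact. The germ is \textbf{nondegenerate} if, for each compact face $\Delta$, the truncation $f_\Delta=\sum_{p\in\Delta}a_p\chi^p$ and its differential have no common zero in $T$.

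Let $\rho$ be the sum of the squared moduli of monomials generating the maximal ideal. For $0<\delta\ll\varepsilon\ll1$, put
$$F=\{f=\delta,\ \rho\leq\varepsilon\},\qquad \partial F=\{f=\delta,\ \rho=\varepsilon\}.$$
On the closure of a one-dimensional orbit, $f$ is zero or has an isolated zero. So $\partial F$ misses these orbits, and lies in the smooth part of $X$ even when $F$ does not.

\subsection{The block of a polygon}
Let $\Delta\subset M_\R$ be a lattice polygon, together with a choice $v$ of primitive normal. For an edge $E$, let $\ell(E)$ be its integral length, and let $N_E\subset N$ be the rank $2$ lattice of vectors constant on $E$.

\begin{defn}
A vector $s\in N_E$ is \textbf{inner} if $(v,s)$ is a basis of $N_E$ and $s$ attains its minimum over $\Delta$ on $E$. Such a basis defines the orientation of $N_E$ \textbf{induced by $\Delta$}. For $n\in N_E$, define $\nu_\Delta(n)\in\Z$ by $n\equiv\nu_\Delta(n)s \pmod v$.
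\end{defn}

Areas are normalized so that a unimodular triangle has area $1$. For $q\in\Delta$, points $p_E\in E$ and inner vectors $s_E$, we have
\begin{equation}\label{eq area}
\Area(\Delta)=\textstyle\sum_E\ell(E)\langle s_E,q-p_E\rangle .
\end{equation}

Let $\psi$ be a Laurent polynomial with Newton polygon $\Delta$, nondegenerate on all faces. The surface $Z=\{\psi=0\}\subset T$ is invariant under the one-parameter subgroup $v$. The \textbf{block} of $\Delta$ is the circle bundle $Z/\R_{>0}\to Z/\C^*$, with a boundary torus added at each end. The argument map $\Arg\colon T\to N\otimes S^1$ induces a map from the first homology of the block to $N$.

\begin{lemma}\label{lem block}
The base of the block is connected, and its genus is the number $i(\Delta)$ of interior lattice points of $\Delta$. There are $\ell(E)$ boundary tori for each edge $E$. The map $\Arg$ identifies the first homology of each of them with $N_E$, the fiber with $v$, and the sections with the inner vectors.
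\end{lemma}

\begin{proof}
The statements on the curve $Z/\C^*$ and its punctures are classical \cite{Kho}. Complete $(v,s_E)$ to a basis of $N$, and let $z_1,z_2,z_3$ be the corresponding coordinates on $T$. Near a puncture belonging to $E$, the surface $Z$ is a graph $z_3=\gamma(z_2)$ over $\{z_1\in\C^*,\ 0<|z_2|\ll1\}$, with $\gamma$ holomorphic and $\gamma(0)\neq0$. The rest follows.
\end{proof}

\section{Construction of $G(\Gamma)$}\label{sec construction}

\subsection{Cells and strings}

\begin{defn}
A \textbf{top cell} is a compact facet of $\Gamma_+$. A \textbf{wall} is a non-compact facet whose normal $w$ satisfies $h(w)=0$. Both are equipped with their normals in $\sigma$.

Let $\Phi$ be a non-compact facet which is not a wall, and let $E$ be a compact edge of $\Phi$. The \textbf{side cell} of the pair $(E,\Phi)$ is the triangle $\Conv(0,E)$, equipped with the primitive normal which is nonnegative on $\Phi$.
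\end{defn}

We write $v_\Delta$ for the normal of a cell or wall $\Delta$. There are two kinds of adjacency.
\begin{itemize}
\item A compact edge $E$ lies on two facets, which are not both walls. Each of them provides a top cell, a wall or a side cell containing $E$. These two objects are \textbf{adjacent along $E$}.
\item The non-compact facets are cyclically ordered, and their compact edges form a closed walk in $\Gamma$. Going once around, list the walls and the side cells in the order met. Two consecutive terms which are not both walls meet at a vertex $p$ of the walk. They are \textbf{adjacent along $[0,p]$}.
\end{itemize}
Each edge of each cell occurs in exactly one adjacency.

Let a cell $\Delta$ be adjacent to $\Delta'$ along $E$. A \textbf{string} is a sequence $v_\Delta=v_0,v_1,\dots,v_{k+1}=v_{\Delta'}$ in $N_E$ such that every $(v_i,v_{i+1})$ is a positive basis for the orientation induced by $\Delta$. One obtains a string by turning from $v_\Delta$ to $v_{\Delta'}$ in the positive direction and subdividing the angle regularly. The angle may exceed $\pi$. We shall see that two adjacent cells induce opposite orientations, so the notion is symmetric.

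\begin{defn}\label{def graph}
Choose a string for each adjacency. The graph $G(\Gamma)$ has a vertex of genus $i(\Delta)$, labelled $v_\Delta$, for each cell $\Delta$. For each adjacency it has $\ell(E)$ copies of a chain of genus $0$ vertices labelled $v_1,\dots,v_k$. Each copy is attached to $\Delta$, and also to $\Delta'$ if $\Delta'$ is a cell. The Euler number $e$ of a vertex labelled $v$ is given by
$$e\,v+\textstyle\sum v'=0 .$$
The sum runs over the labels of the neighbours, with multiplicity. A wall counts as a neighbour at the end of each copy of its string.
\end{defn}

\begin{ex}\label{ex run}
The germ $x^2y^3+y^2z^3+z^2x^5$ has one top cell, a triangle with normal $(7,13,9)$. It has three side cells, with normals $(6,-4,-15)$, $(-9,6,-4)$ and $(-4,-15,10)$. Each side cell is adjacent to the top cell and to two walls. All four triangles are unimodular, so $G(\Gamma)$ is a tree of genus $0$ vertices.
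\end{ex}

\subsection{Proof of Theorem A}
We use real oriented blow-ups, following A'Campo \cite{AC75}; see also \cite{CPS}.

\medskip\noindent\textbf{Step 1: $\partial F$ as a corner.}
Choose a regular subdivision $\Sigma$ of $\sigma$ which refines the normal fans of $\Gamma_+$ and of the Newton polyhedron of the maximal ideal. The modification $\pi\colon X_\Sigma\to X$ is an isomorphism near $\partial F$. The fiber $\pi^{-1}(0)$ is the union $D_0$ of the divisors $D_v$ of the interior rays.

The divisor of $f\circ\pi$ is $\widetilde V+\sum h(v)D_v$, where $\widetilde V$ has no toric component. By nondegeneracy, $\widetilde V$ is smooth and transverse to all orbits near $D_0$, and it meets the open orbit of $D_v\subset D_0$ along $\{f_{\Delta_v}=0\}$ \cite{Oka97,NSig}. Let $D_f$ be the union of $\widetilde V$ and of the $D_w$ with $w\in\partial\sigma$ and $h(w)>0$.

Take the real oriented blow-up of a neighbourhood of $D_0$ along the components of $D_0\cup D_f$. The function $\arg f$ extends to it, and is a submersion on each boundary stratum. So $P=\{\arg f=0\}$ is a manifold with corners. Let $P_0$ and $P_f$ be its parts over $D_0$ and $D_f$.

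Locally, $\rho$ is a positive function times a product of positive powers of the defining functions of the faces in $P_0$. Choose a vector field $\xi$ on $P$ which points strictly inward along these faces and is tangent to the others. Then $\xi\log\rho\to+\infty$ near $P_0$. Hence $P\cap\{\rho=\varepsilon\}$ is a compact manifold with corners, and the flow identifies its boundary with $P_0\cap P_f$. The same argument, applied to $|f|$ on this manifold, identifies its boundary with the level $|f|=\delta$. Therefore
$$\partial F\cong Y:=P_0\cap P_f .$$

It is convenient to blow up also the divisors $D_w$ with $h(w)=0$. This replaces $Y$ by a manifold with boundary on which $\Arg$ is defined. One recovers $Y$ by filling the tori over $D_w$ by solid tori with meridian $w$. The manifold is a union of pieces lying over the curves of $D_0\cap D_f$, and these meet along tori over the triple points.

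\medskip\noindent\textbf{Step 2: the pieces over $\widetilde V\cap D_v$.}
The equation $\arg f=0$ determines the angle normal to $\widetilde V$. So the interior of the piece is $\{f_{\Delta_v}=0\}/\exp(\R v)$. If $\Delta_v$ is a facet, the piece is its block. If $\Delta_v$ is an edge $E$, it consists of $\ell(E)$ thickened tori, whose first homology $\Arg$ identifies with $N_E$. If $\Delta_v$ is a vertex, it is empty.

Here $\partial F$ is oriented as the boundary of a neighbourhood of a curve in the complex surface $\widetilde V$, that is, by the base followed by the fiber. In particular, a boundary torus over $\widetilde V\cap D_v\cap D_w$ is oriented by $(v,w)$.

\medskip\noindent\textbf{Step 3: the pieces over $D_v\cap D_w$, with $v$ interior, $w\in\partial\sigma$ and $h(w)>0$.}
The face $\Delta_v\cap\Delta_w$ is a vertex or a compact edge. If it is a vertex $p$, the piece is
$$\{\arg(a_p\chi^p)=0\}\times[0,1]\subset(N\otimes S^1)\times[0,1].$$
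It consists of $\ell([0,p])$ thickened tori with first homology $N_{[0,p]}$.

If it is an edge $E$, then $w$ is the normal of a facet $\Phi\supset E$, and each side cell arises once in this way. The normal $u$ of the side cell is a positive multiple of $h(w)v-h(v)w$. The interior of the piece is
$$\{f_E\in\R_{>0}\}/\exp(\R v+\R w)=\{f_E=1\}/\exp(\R u).$$
The polynomial $f_E-1$ has Newton polygon $\Conv(0,E)$. It is nondegenerate: on $E$ by hypothesis, on the other edges because these carry binomials, and on the triangle by Euler's relation. So the piece is the block of the side cell.

By Step 2, its boundary tori along $E$ are oriented by $(v,-w)$, or equivalently by $(u,-w)$. Since $-w$ attains its minimum over the triangle on $E$, the block carries its own orientation.

\medskip\noindent\textbf{Step 4: assembling.}
The thickened tori of Step 2 realize the adjacencies along compact edges.

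Next, every cone of $\Sigma$ meeting the interior of $\sigma$ has an interior ray, because $\pi^{-1}(0)=D_0$. So a loop running close to the boundary of a cross-section of $\sigma$ crosses each cone $\langle v,w\rangle$ with $v$ interior and $w\in\partial\sigma$ once, and no other two-dimensional cone. It meets the side cells in their cyclic order. The zero set of the concave function $h\geq0$ is a union of faces of $\sigma$. Hence the ends of a component of $\{h>0\}\cap\partial\sigma$ are normals of walls.

Each such component carries a side cell. Otherwise $h$ would agree on it with a vertex $p$. As $\{p>0\}\cap\partial\sigma$ is connected and $0\leq h\leq p$, we would have $h=p$ on $\partial\sigma$, and so $\Gamma=\{p\}$. Thus the thickened tori of Step 3 realize exactly the adjacencies along the segments $[0,p]$.

We have proved the following description.
\begin{quote}
$(*)$ \emph{$\partial F$ is the union of the oriented blocks of the cells. Adjacent blocks are glued by the identity of $N_E$. The tori adjacent to a wall are filled by solid tori whose meridian is the normal of the wall.}
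\end{quote}
As $\partial F$ is oriented, adjacent cells induce opposite orientations on $N_E$. Insert at each torus a sequence of thickened tori fibered by $v_1,\dots,v_k$. This gives a plumbing structure with graph $G(\Gamma)$, and applying $\Arg$ to \eqref{eq euler} gives its Euler numbers. \qed

\begin{rk}\label{rk monomial}
If $\Gamma=\{p\}$, only the thickened tori of Step 3 occur. Then $\partial F$ consists of $\ell([0,p])$ copies of the $3$-torus if $p$ is interior to $\sigma^\vee$. Otherwise it consists of as many copies of a union of two solid tori, with meridians the ends of $\{h>0\}\cap\partial\sigma$.
\end{rk}

We write $Y(\Gamma)$ for $\partial F$, and $Y_\Delta$ for the block of $\Delta$ together with the solid tori attached to it. Following \cite{MP}, the \textbf{trunk} is the part of $Y(\Gamma)$ lying over $\widetilde V$.

\section{Rational homology sphere boundaries}\label{sec qhs}

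From now on $X=\C^3$, and germs have a critical point at the origin. We write $\e_1,\e_2,\e_3$ for the standard basis and $\one=(1,1,1)$. As in \cite{Cur}, a diagram is \textbf{suitable} if it meets the three coordinate planes. There are then three walls, and every other non-compact facet is parallel to exactly one axis, which $\Gamma$ does not meet. The \textbf{zone} of such an axis is the union of the pieces $Y_\Delta$ of the corresponding side cells. We give formulas for the $z$-axis; they apply to the other axes by permutation.

\subsection{Zones and moves}

\begin{lemma}\label{lem zone}
Let $\Gamma$ be suitable. Assume that $\Gamma_+$ has a facet $[A,B]+\R_+\e_3$ with normal $w$, where
$$A=(a,0,c),\qquad B=(0,b,d),\qquad a,b\geq1 .$$
Assume that $[A,B]$ has length $1$ and that the triangle $0AB$ has no interior lattice point. Let $W$ be the zone of the $z$-axis.
\begin{enumerate}
\item One of the vectors $A$, $B$ is primitive.
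\item $W$ is Seifert over a disc. It is a solid torus if and only if $\min(a,b)=1$.
\item The kernel of $H_1(\partial W;\Q)\to H_1(W;\Q)$ is spanned by $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=\alpha A_0$ and $B=\beta B_0$, with $A_0=(a_0,0,c_0)$ and $B_0=(0,b_0,d_0)$ primitive. Pick's formula gives $\alpha\beta\Area(0A_0B_0)=\alpha+\beta-1$. So $0A_0B_0$ is unimodular and, say, $\alpha=1$.

The normal of the side cell is then $A_0\times B_0=(-c_0b_0,-a_0d_0,a_0b_0)$. Hence $\nu(\e_2)=b_0$ along $[0,A]$ and $\nu(\e_1)=a_0=a$ along $[0,B]$. So $W$ has one fiber of multiplicity $b_0$ and $\beta$ fibers of multiplicity $a$. At most one of them is exceptional exactly when $a=1$ or $b=\beta b_0=1$.

Finally, the third coordinate $N\to\Z$ kills the meridians $\e_1$ and $\e_2$, so it defines a homomorphism on $H_1(W)$. The kernel in (3) is one-dimensional and is killed by this homomorphism. It is therefore spanned by $w$.
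\end{proof}

\begin{defn}\label{def move}
Let $\Gamma$ be a suitable diagram whose polyhedron has a facet $[A,B]+\R_+\e_3$, with $A=(a,0,c)$ and $B=(0,1,d)$. Let $C=(a',0,c')$ be a lattice point with $0\leq a'<a$, such that the diagram generated by $\Gamma$ and $C$ is $\Gamma\cup\Conv(A,B,C)$. Passing from $\Gamma$ to this diagram is a \textbf{move} with \textbf{base} $[A,B]$. Two diagrams are \textbf{equivalent} if they are related by moves, inverse moves and permutations of the coordinates.
\end{defn}

For isolated singularities these are the moves of \cite[\S3.1]{BN}: Move 1 when the triangle is a new facet, and Move 2 when it extends an old one.

\begin{lemma}\label{lem move}
A move does not change the oriented manifold $Y(\Gamma)$.
\end{lemma}

\begin{proof}
The triangles $0AB$, $0CB$ and $ABC$ have height $1$ in the $y$-direction. So they have no interior lattice points, and their edges through $B$ have length $1$. By Lemma \ref{lem zone}, the zone before the move is a solid torus with meridian $(1,a,0)$.

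The move replaces it by the block of $ABC$, filled along $[A,C]$ with meridian $\e_2$ and along $[B,C]$ with meridian $(1,a',0)$. The latter filling comes from a wall if $a'=0$, and from the new zone otherwise. Since $\e_2$ is inner along $[A,C]$, the result is a solid torus. Its meridian has third coordinate $0$, as in Lemma \ref{lem zone}, so it is again $(1,a,0)$.

If $ABC$ extends a facet $\Delta$, the same argument applies. Indeed, gluing the blocks of $\Delta$ and $ABC$ along $[A,B]$ gives the block of their union, since the genus, the boundary tori and the relation \eqref{eq euler} agree.
\end{proof}

\begin{lemma}\label{lem fan}
In the situation of Lemma \ref{lem zone}, if $c+d=1$, then $\Gamma$ is equivalent to the segment $[A,B]$.
\end{lemma}

\begin{proof}
Say $c=1$ and $d=0$. Every point of $\Gamma_+$ with $z\geq1$ lies in $[A,B]+\R_+^3$. So the vertices other than $A$ are the successive vertices $B=B_0,\dots,B_r$ of the Newton polygon in the plane $z=0$.

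The edge $[B_i,B_{i+1}]$ lies on the wall $z=0$ and on a second facet. The normal of the latter has its first two coordinates positive, and it is not $w$. So this facet is compact, and it is the triangle $AB_iB_{i+1}$. The diagram generated by $A,B_0,\dots,B_i$ is thus the union of $[A,B]$ and the first $i$ triangles. Adding $B_{i+1}$ to it is a move with base $[B_i,A]$, relative to the $x$-axis.
\end{proof}

\subsection{The shape of the diagram}
In the rest of this section, $Y=Y(\Gamma)$ is a rational homology sphere.

\begin{prop}\label{prop shape}
The diagram $\Gamma$ is suitable, $G(\Gamma)$ is a tree, and no cell has an interior lattice point. Every axis not meeting $\Gamma$ satisfies the hypotheses of Lemma \ref{lem zone}. Moreover, one of the following holds:
\begin{itemize}
\item $\dim\Gamma=2$, and every compact edge lies on a top cell;
\item up to permutation, $\Gamma$ is the diagram of $z^m+x^ky^l$, with $m\geq2$ and $k,l\geq1$ coprime.
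\end{itemize}
\end{prop}

\begin{proof}
The fiber $F$ is connected and has the homotopy type of a $2$-complex, so $H_1(\partial F)\to H_1(F)$ is onto. If $V(f)$ has $r$ components, the Wang sequence gives $b_1(F)\geq r-1$. Hence $V(f)$ is irreducible. The germ $f$ is not a unit times a power of a coordinate, as $F$ is connected. So $\Gamma$ is suitable. By Zariski's main theorem $\widetilde V\cap D_0$ is connected, and so is the trunk.

The formula for $b_1(Y)$ gives the statements on $G(\Gamma)$ and on the cells. A zone is connected, and meets the trunk along $\sum\ell(E)$ tori, the sum running over its side cells. Every torus in $Y$ separates, so this sum is $1$. This gives the hypotheses of Lemma \ref{lem zone}.

A compact edge lying on no top cell contributes whole components of the trunk. If there is such an edge, it is therefore all of $\Gamma$. Being suitable, it has the form $[(0,0,m),(k,l,0)]$, with $m\geq2$ and $k+l\geq2$. It misses some axis, so $\gcd(k,l)=1$ by Lemma \ref{lem zone}(1).
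\end{proof}

An axis not meeting $\Gamma$, its zone and its edge $[A,B]$ are called \textbf{singular} if $a,b\geq2$. The surface $V(f)$ is smooth off the axes, since $\widetilde V$ is smooth. So the singular axes are exactly the singular curves of $V(f)$.

\subsection{Linking numbers}

\begin{prop}\label{prop link}
Assume $\dim\Gamma=2$. The linking matrix of the fibers of the top cells is positive definite. The linking matrix of the fibers of the side cells is negative definite.
\end{prop}

\begin{proof}
For an adjacency, put $\nu=\nu_\Delta(v_{\Delta'})$. This number is symmetric when both objects are cells. It is positive between two top cells, and between a cell and a wall. It is negative between a side cell and a top cell, because the normal of the top cell is positive on the common edge and vanishes at $0$. By Proposition \ref{prop shape}, no two side cells are adjacent.

The solutions of the linear equations given by $I$ at the intermediate vertices of a string are the sequences $\lambda(v_i)$, with $\lambda$ a linear form on $N_E$. As $\nu\neq0$, they are determined by their end values. So we can eliminate the chains from $I$. Let $Q$ be the resulting Schur complement, indexed by the cells. The linking matrix of the cells is $-Q^{-1}$.

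Since $v_1\in v_{k+1}/\nu+\Q v_0$, we have $Q_{\Delta\Delta'}=1/\nu$ for adjacent cells, and
\begin{equation}\label{eq Q}
Q_{\Delta\Delta}\,v_\Delta+\sum_E\ell(E)\frac{v_{\Delta'}}{\nu}=0 .
\end{equation}
Here $E$ runs over the edges of $\Delta$, and $\Delta'$ is the cell or wall adjacent along $E$.

Let $\Delta$ be a top cell, and evaluate \eqref{eq Q} at a point $q\in\Delta$. We have
$$\langle v_{\Delta'},q\rangle/\nu=\langle v_{\Delta'},p_E\rangle/\nu+\langle s_E,q-p_E\rangle .$$
The number $\langle v_{\Delta'},p_E\rangle$ is $h(v_{\Delta'})$ if $\Delta'$ is a top cell, and $0$ otherwise. By \eqref{eq area},
$$\sum_{\Delta'\ \mathrm{top}}Q_{\Delta\Delta'}\,h(v_{\Delta'})=-\Area(\Delta)<0 .$$
So the submatrix $Q_{\rm top}$ has nonnegative off-diagonal entries and sends a positive vector to a negative one. It is therefore negative definite.

Let $\Delta$ be the side cell of the $z$-axis, with normal $u$, and let $v$ be the normal of the adjacent top cell. The third coordinate of \eqref{eq Q} reads $Q_{\Delta\Delta}u_3+v_3/\nu=0$, with $u_3,v_3>0$ and $\nu<0$. So the diagonal submatrix $Q_{\rm side}$ is positive definite.

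Let $R$ be the off-diagonal part of $Q$, with rows indexed by the top cells. The two diagonal parts of $Q^{-1}$ are
$$(Q_{\rm top}-RQ_{\rm side}^{-1}R^{t})^{-1}\quad\text{and}\quad(Q_{\rm side}-R^{t}Q_{\rm top}^{-1}R)^{-1}.$$
The first is negative definite and the second is positive definite.
\end{proof}

In particular all self-linkings are nonzero. We shall use this in the following form.
\begin{quote}
$(**)$ \emph{Suppose that a Seifert piece of $Y$ has the fibers of a block among its regular fibers. Then its fiber is not rationally null-homologous in an adjacent piece.}
\end{quote}
Otherwise a multiple of a boundary fiber would bound a surface disjoint from the interior fibers. In particular, the fibration extends over every adjacent solid torus.

\subsection{Recognizing the singular zones}

\begin{lemma}\label{lem solid}
Assume $\dim\Gamma=2$. If the complement of a singular zone $W$ is a solid torus, then its edge satisfies $c+d=1$.
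\end{lemma}

\begin{proof}
Root the tree of cells at $W$. A \textbf{branch} is the part of $Y$ lying beyond one boundary torus of a block, away from the root. The solid tori of the walls count as branches.

By induction, every branch is a solid torus or has incompressible boundary. Indeed, attach to its first block those sub-branches which are solid tori. By $(**)$ the result is a Seifert manifold. If it is not a solid torus, its boundary is incompressible, and so is that of its union with the other sub-branches. Thus, in a branch which is a solid torus, all sub-branches are solid tori, and at most one of them gives an exceptional fiber.

\smallskip\noindent\emph{Claim. A solid torus branch attached along an edge $E$ has a meridian $\mu\in N_E$ with nonnegative coordinates, such that $\langle\mu,\one-p\rangle=1$ for $p\in E$. If it is attached to a top cell $\Delta'$, then also $\nu_{\Delta'}(\mu)>0$.}
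\smallskip

This holds for a wall, with $\mu=\e_i$. It holds for a non-singular zone, with $\mu=w$, which is of the form $(1,a,0)$ and takes the value $a$ on $E$.

Now let the branch start with a top cell $\Delta$, with normal $v$. Let $\mu_1,\dots,\mu_r$ be the meridians, given by induction, on the other boundary tori of its block. Put $n_k=\nu_\Delta(\mu_k)\geq1$. We may assume $n_k=1$ for $k\geq2$. Write $\mu_k=s_k$ for $k\geq2$ and $\mu_1=n_1s_1+\beta v$, with all $s_k$ inner. By \eqref{eq euler} there is an inner vector $s_0$ along $E$ such that $s_0+\dots+s_r=0$ in the homology of the block. Then
$$\mu:=\mu_1+n_1(\mu_2+\dots+\mu_r)=\beta v-n_1s_0$$
is primitive in $N_E$ and null-homologous in the branch. So it is a meridian, and its coordinates are nonnegative.

By Pick's formula, $\Area(\Delta)=r-1$. Let $p\in E$, and let $p_k$ be a point of the edge of the $k$-th torus. Using \eqref{eq area},
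$$\langle\mu,\one-p\rangle=\sum_{k=1}^r\frac{n_1}{n_k}\bigl(1-n_k\langle s_k,p-p_k\rangle\bigr)=1+n_1(r-1)-n_1\Area(\Delta)=1 .$$
Suppose that the branch is attached to a top cell $\Delta'$, and put $\nu=\nu_\Delta(v_{\Delta'})>0$. Then $\nu\mu+n_1v_{\Delta'}$ is a multiple of $v$ with positive coordinates, hence a positive multiple. Applying $\nu_{\Delta'}$ gives $\nu_{\Delta'}(\mu)>0$. The claim is proved.

Apply it to the complement of $W$, and add the equations for $p=A$ and $p=B$. If $(\xi_1,\xi_2,\xi_3)$ are the coordinates of the meridian, we get
$$(2-a)\xi_1+(2-b)\xi_2+(2-c-d)\xi_3=2 .$$
As $a,b\geq2$, this forces $c+d\leq1$. The case $c=d=0$ is excluded by Lemma \ref{lem zone}(1).
\end{proof}

We divide the germs into three types:
\begin{itemize}
\item[(I)] $f$ has an isolated singularity;
\item[(H)] the singularity is not isolated, and $\Gamma$ is equivalent to the diagram of a Hirzebruch germ $z^m+x^ky^l$, with $m\geq2$, $1\leq k<l$ and $\gcd(k,l)=1$;
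\item[(J)] all the others.
\end{itemize}
By Proposition \ref{prop shape} and Lemma \ref{lem fan}, a germ of type (J) has $\dim\Gamma=2$, and none of its singular edges has $c+d=1$. Call a JSJ piece \textbf{negative} if its Seifert fibration with orientable base has negative self-linking.

\begin{prop}\label{prop jsj}
The manifold $Y$ is irreducible, and its oriented homeomorphism type determines the type of $f$. In type (H) it determines $(m,k,l)$. In type (J) it is not Seifert, and its negative JSJ pieces are exactly the singular zones.
\end{prop}

\begin{proof}
First let $\dim\Gamma=2$, with $f$ of type (I) or (J). Start from the pieces $Y_\Delta$, and absorb each non-singular zone into the adjacent piece. Then repeat the following operations as long as possible: absorb a solid or thickened torus into a neighbour, or merge two neighbours whose fibers match. By $(**)$, every piece remains a Seifert manifold with planar base, having the fibers of some block among its regular fibers.

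A singular zone is never absorbed, by Lemma \ref{lem zone}. It never absorbs a solid torus, by Lemma \ref{lem solid}. It never merges with a piece coming from a top cell, since their self-linkings have opposite signs. It never merges with another singular zone, since the linking matrix of their two fibers would then be degenerate. So the singular zones survive up to isotopy, and all other pieces have positive self-linking.

Suppose that at least two pieces remain, as is the case in type (J). A fibration over a M\"obius band cannot match the given fibration of a neighbour, by $(**)$. Two such fibrations cannot match each other, since $b_1(Y)=0$. By Subsection \ref{subs jsj}, we have reached the JSJ decomposition. This proves the statement on type (J).

In type (I), $Y$ is thus either Seifert, or has a JSJ decomposition without negative pieces. This includes the remaining diagram, that of $z^m+xy$. Links are irreducible \cite{Neu}. If $Y$ is a lens space, then $V(f)$ is a cyclic quotient hypersurface singularity, so $Y=L(n,n-1)$ for some $n$.

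In type (H), Lemma \ref{lem move} and \cite[Theorems 4.1 and 4.2, Corollary 4.3]{MPW1} give the following. The manifold $Y$ is Seifert over the sphere, with $m$ fibers of multiplicity $k$ and $m$ fibers of multiplicity $l$. If $(m,k)=(2,1)$, it is $L(2l,1)$. Otherwise it has at least three exceptional fibers, and as an oriented manifold it is not the link of a normal surface singularity. In the latter case the multiplicities of the exceptional fibers are topological invariants. So in both cases $Y$ determines $(m,k,l)$. Finally, $L(2l,1)$ and $L(2l,2l-1)$ differ as oriented manifolds for $l\geq2$.
\end{proof}

\begin{ex}
In Example \ref{ex run}, the proof of Proposition \ref{prop link} shows that $I$ is invertible, so $Y$ is a rational homology sphere. Its JSJ pieces are a circle bundle over a pair of pants and three negative pieces. The latter have exceptional fibers of multiplicities $(2,3)$, $(2,3)$ and $(2,5)$.
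\end{ex}

\section{Recovering the diagram and the topological type}\label{sec recover}

Lemma \ref{lem move} proves the implication $(2)\Rightarrow(1)$ of Theorem B. For the converse we need the main theorem of \cite{BN}, combined with the fact that the oriented link determines the minimal good resolution graph \cite{Neu}.

\begin{theorem}[Braun \& N\'emethi]\label{thm BN}
If two nondegenerate isolated singularities in $\C^3$ have the same oriented link, and this link is a rational homology sphere, then their Newton diagrams are equivalent.
\end{theorem}

\subsection{Twisting the singular zones}
Let $f$ be of type (J), and let $W$ be a singular zone with edge $E=[A,B]$. Orient $\partial W$ as the boundary of the complement of $W$, and consider the Dehn twist
$$\tau(n)=n+(n\cdot w)\,w,\qquad n\in H_1(\partial W)=N_E .$$
It does not depend on the sign of $w$. By Lemma \ref{lem zone}(3), it depends only on the oriented pair $(Y,W)$. Let $Y_t$ be obtained by cutting out every singular zone and gluing it back by $\tau^t$. By Proposition \ref{prop jsj}, $Y_t$ depends only on $t$ and on the oriented manifold $Y$. It is a rational homology sphere, because $\tau$ fixes $w$.

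The linear forms $n\mapsto n_3$ and $n\mapsto n\cdot w$ on $N_E$ both vanish on $w$, and both are positive on the normal of the adjacent top cell. So $n_3=\kappa\,(n\cdot w)$ for some integer $\kappa>0$. For $t=j\kappa$, put
$$C_E=j\,h(w)\,\e_3,\qquad T_E=\Conv(A,B,C_E).$$

\begin{prop}\label{prop twist}
Let $t$ be large and divisible by the integers $\kappa$ of all the singular zones. Then $\Gamma_t=\Gamma\cup\bigcup_ET_E$ is the diagram of a nondegenerate isolated singularity with link $Y_t$.
\end{prop}

\begin{proof}
As $t\to\infty$, the plane of $T_E$ meets its own axis at a point tending to infinity, and the two other axes at points which stay bounded. Add the points $C_E$ to $\Gamma_+$ one at a time. For $t$ large, the only facet visible from $C_E$ is $E+\R_+\e_3$, and adding $C_E$ replaces it by $T_E$. So $\Gamma_t$ is a diagram. It is suitable and has a vertex at distance at most $1$ from each axis. By Kouchnirenko's criterion \cite[\S2.1]{BN}, it is the diagram of an isolated singularity.

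The unimodular affine map
$$L(p)=p+j\bigl(h(w)-\langle w,p\rangle\bigr)\e_3$$
fixes $A$ and $B$, and sends the side cell $0AB$ to $T_E$. It acts on normals by $n\mapsto n+jn_3w$. This action fixes the wall normals $\e_1$ and $\e_2$. It preserves third coordinates, so it sends the normal of the side cell to the normal of the top cell $T_E$. Hence $Y_{T_E}$ is a copy of $W$, with its orientation. On $N_E$ the action is $\tau^t$. By $(*)$, $Y(\Gamma_t)=Y_t$.
\end{proof}

\subsection{Proof of $(1)\Rightarrow(2)$}
By Proposition \ref{prop jsj}, $f$ and $f'$ have the same type. Type (I) is Theorem \ref{thm BN}, and type (H) is settled by Proposition \ref{prop jsj}.

In type (J), the two germs have the same number of singular axes. Choose $t$ large and divisible enough for both. Proposition \ref{prop twist} gives $Y(\Gamma_t)\cong Y(\Gamma'_t)$. By Theorem \ref{thm BN}, after permuting the variables of $f'$, there is a chain of moves and inverse moves from $\Gamma_t$ to $\Gamma'_t$. We show that it descends to $\Gamma$ and $\Gamma'$.

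Call a diagram \textbf{marked} if every singular edge $E$ of $\Gamma$ is a common edge of two of its compact facets, one of which lies in the plane of $T_E$. The diagram $\Gamma_t$ is marked. In a move, an edge other than the base is common to two compact facets before the move if and only if it is so afterwards, and the planes of these facets do not change. A singular edge of $\Gamma$ is never a base: along a base some coordinate goes from $0$ to $1$, whereas $a,b\geq2$ and $c+d\neq1$. So all the diagrams of the chain are marked.

In particular, $\Gamma'_t$ has a facet in the plane of $T_E$, with $E$ as an edge. Compare the points where the planes of the facets meet the axes. For $t$ large, this facet can only be the triangle added to $\Gamma'$ on the same axis. That triangle has just one edge outside the coordinate planes, so $E$ is a singular edge of $\Gamma'$. Thus $\Gamma$ and $\Gamma'$ have the same singular edges.

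Let $\Theta$ be a marked diagram. For each singular edge $E$, the plane $\{x/a+y/b=1\}$ meets $\Theta_+$ in $E+\R_+\e_3$, and meets $\Theta$ in $E$. Intersect $\Theta_+$ with the half-spaces $\{x/a+y/b\geq1\}$ of all the singular edges. This creates no new vertex. The result is a Newton polyhedron, whose diagram $\Theta^\flat$ consists of the faces of $\Theta$ lying in all these half-spaces.

The triangle of a move lies in a compact facet, so it is either kept whole or discarded. Accordingly, the two truncated diagrams differ by the same move or coincide. Since $\Gamma_t^\flat=\Gamma$ and $(\Gamma'_t)^\flat=\Gamma'$, the diagrams $\Gamma$ and $\Gamma'$ are equivalent. \qed

\subsection{Proof of $(2)\Leftrightarrow(3)$}
For isolated singularities, $(2)\Rightarrow(3)$ is deduced in \cite{BN} from the constancy of the Milnor number. We use a gradient inequality instead. For non-isolated families with constant Newton boundary, compare \cite{EO}.

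\begin{lemma}\label{lem loj}
Let $f$ be nondegenerate, with suitable diagram $\Gamma$. Let $g$ be either a germ supported in $\Gamma_+$, or the monomial $\chi^C$ of a move on $\Gamma$. Put $f_t=f+tg$. Then there are $0<\theta<1$ and $K>0$ such that $|g|^\theta\leq K\|df_t\|$ near the origin of $\C^3\times\C$, the differential being taken in the variables of $\C^3$.
\end{lemma}

\begin{proof}
By the valuative criterion \cite{LT}, it suffices to find a rational $\theta<1$ such that $\ord df_t\leq\theta\ord g$ along every holomorphic arc through the origin of $\C^3\times\C$. Perturbing the arc to high order, we may assume that $x,y,z$ have finite orders $n=(n_1,n_2,n_3)$ and leading coefficients $\zeta\in T$.

Suppose first that all monomials of $g$ have $n$-weight at least $h(n)$. Put $\Delta=\Delta_n$ and $S=\{i:\partial_if_\Delta(\zeta)\neq0\}$. By nondegeneracy and Euler's relation, $S$ is nonempty. Since $\ord t>0$, we have $\ord\partial_if_t=h(n)-n_i$ for $i\in S$.

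Let $u$ be the normal of a facet containing $\Delta$, with $h(u)>0$. We claim that $u_i>0$ for some $i\in S$. If not, Euler's relation for $u$ gives $f_\Delta(\zeta)=0$. Moreover $S$ has a single element, because $u$ has at least two nonzero coordinates. This contradicts Euler's relation for $n$.

Let $H$ be the largest value of $h$ on the facet normals. Then $h(u)\leq H\sum_{i\in S}u_i$ for the normals of all facets containing $\Delta$. By linearity, $h(n)\leq3H\max_{i\in S}n_i$. So any $\theta\geq1-1/(3H)$ works for these arcs.

In the remaining case, $g=\chi^C$ and $\langle n,C\rangle<h(n)$. Let $v$ be the normal of the triangle $ABC$. The vectors $(1,a',0)$, $\e_2$, $v$ are, up to positive factors, the basis dual to $A-C$, $B-C$, $\e_3$. So $n$ is a combination of them with positive coefficients. Among the points of $\Supp f$ with $y\geq1$, the point $B$ minimizes each of the three. It is therefore the only one to minimize $n$, and $\ord\partial_yf_t=dn_3$. The inequality $dn_3\leq\theta\langle n,C\rangle$ holds on the three vectors, hence on $n$, as soon as $\theta\geq dv_3/(v_2+dv_3)$.
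\end{proof}

\noindent\textbf{$(2)\Rightarrow(3)$.} Let $f,f'$ have the same diagram. The germ $f+s(f'-f)$ is nondegenerate with that diagram for all $s\in\C$ outside a finite set. By Lemmas \ref{lem loj} and \ref{lem par}, its class for the relation (3) is locally constant there, hence constant.

For a move, choose $f$ with generic coefficients. Then $f+t\chi^C$ is nondegenerate with the new diagram for small $t\neq0$, and the same two lemmas apply. This proves (3).

Lemma \ref{lem loj}, at $t=0$ and on a generic line, also shows that $\deg\chi^C$ exceeds the multiplicity of $f$ minus one. So moves preserve the multiplicity.

\medskip\noindent\textbf{$(3)\Rightarrow(1)$.} Choose Milnor balls $B_1\subset B_2$ for $f$ and $B'$ for $f'$ with $\phi(B_1)\Subset B'\Subset\phi(B_2)$, and take $\delta$ small for all three. The part of $\{f=\delta\}$ between $\partial B_1$ and $\partial B_2$ is a product $\partial F\times[0,1]$, and $\phi^{-1}(\partial F')$ separates its two ends. Projection gives a map $\partial F'\to\partial F$ of degree one. By symmetry there is one in the other direction. Both are surjective on fundamental groups. These groups are residually finite, hence Hopfian \cite{AFW}, so both maps induce isomorphisms.

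If the groups are infinite, the manifolds are aspherical by Proposition \ref{prop jsj}. The map is then homotopic to a homeomorphism \cite[\S2.1]{AFW}, which has degree one.

If the groups are finite, type (J) does not occur. By A'Campo's theorem \cite{AC73}, $\phi$ matches the critical loci, so the two germs have the same type. In type (I) they are rational double points, which are distinguished by their groups. In type (H), finiteness forces $(m,k,l)$ to be $(2,1,l)$ or $(3,1,2)$. The group is cyclic of order $2l$ in the first case and non-abelian in the second, so it determines the triple. This completes the proof of Theorem B. \qed

\subsection{The hypotheses are necessary}
The germs $z^2+xy^l$ and $z^{2l}+xy$, with $l\geq2$, have the same boundary up to orientation, and only the second has an isolated singularity. So the orientation is needed.

For isolated singularities, the homological hypothesis is shown to be necessary in \cite{BN}. The presence of a singular curve does not make it superfluous.

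\begin{ex}\label{ex sharp}
Consider germs with generic coefficients and the monomials of
$$x^4+y^{56}+x^2z^{28}+y^7z^{49},\qquad x^{12}+y^{16}+x^3z^{36}+y^4z^{36}.$$
Both are singular along the $z$-axis. Each has one top cell, with normal $v$ and $78$ interior points, and one side cell, with normal $u$ and $3$ interior points. With $w$ as in Lemma \ref{lem zone}, the triples $(v,u,w)$ are
$$\bigl((14,1,1),(-14,-7,1),(7,2,0)\bigr),\qquad\bigl((4,3,1),(-12,-9,1),(4,3,0)\bigr).$$
In both cases all wall normals are inner, $v=u+4w$, and $v,w,-u,-w,u$ is a string. So both graphs are the chain with Euler numbers $-4,-4,0,0,0$ and genera $78,0,0,0,3$. The oriented boundaries are homeomorphic, while the multiplicities are $4$ and $12$.
\end{ex}

\appendix
\section{Linear deformations}\label{app}

The following argument is Parusi\'nski's \cite{Par}; see \cite{ER} for other uses with non-isolated singularities. We give it in the form needed above.

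\begin{lemma}\label{lem par}
Let $f,g$ be germs vanishing at the origin, and put $f_t=f+tg$. Assume that $|g|^\theta\leq K\|df_t\|$ near the origin of $\C^3\times\C$, with $0<\theta<1$. Then, for small $t$, $f=f_t\circ\phi_t$ for a germ of homeomorphism $\phi_t$ isotopic to the identity.
\end{lemma}

\begin{proof}
Let the inequality hold on $U\times\{|t|\leq4\eta\}$. After shrinking, $dg\neq0$ where $g\neq0$. We may also assume that $df_t\neq0$ where $f_t\neq0$. Indeed, $df_t=0$ implies $g=0$, so such a point is critical for $f+tg$ as a function of four variables.

Put $Z=\{f=g=0\}$ and $\Omega=\{g\neq0,\ |f|\leq3\eta|g|\}$. On $\Omega$, let $\lambda=\min_{s\in\C}\|df_s\|$. We claim that $\lambda/|g|\to\infty$ when a point of $\Omega$ tends to a point of $Z$. If not, curve selection gives a real analytic arc in $\Omega$, tending to $Z$, on which $\lambda=O(|g|)$. Let $s$ be the minimizer along the arc. Then $\dot f+s\dot g=O(|g|)=o(|\dot g|)$, so $s$ tends to $-\lim f/g$, which has modulus at most $3\eta$. The hypothesis now gives $|g|^\theta=O(|g|)$, which is absurd. In particular we may assume $\lambda>0$ on $\Omega$.

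On $\Omega$, the shortest vector $\xi'$ with $df(\xi')=-g$ and $dg(\xi')=0$ has length $|g|/\lambda$. On $\{f\neq0,\ |f|\geq2\eta|g|\}$, for $|t|\leq\eta$, the shortest vector $\xi''_t$ with $df_t(\xi''_t)=-g$ has length at most $K|g|^{1-\theta}$. Patch them with a partition of unity in $|f/g|$, and extend by $0$ on $Z$. We obtain a continuous field $\xi_t$, smooth off $Z$, with $df_t(\xi_t)=-g$, which equals $\xi'$ where $|f|<2\eta|g|$.

Consider the equation $dp/dr=t\,\xi_{rt}(p)$ for $r\in[0,1]$. Along a solution outside $Z$, the value $f_{rt}(p)$ is constant. If it is nonzero, the solution cannot approach $Z$. If it is zero, then $|f|\leq\eta|g|$, so $g$ is a nonzero constant, and again the solution cannot approach $Z$. Hence solutions are unique, and those starting on $Z$ are constant. The flow is therefore continuous, and its value at $r=1$ is $\phi_t$.
\end{proof}

\end{document}
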